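\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{center}
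{\LARGE\bf The exact range of the spectral correspondence\\[2mm]
for Maa\ss\ waveforms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bolte and Johansson proved that the Maa\ss\ newforms of level $N>1$ have the same positive Laplace spectrum as a compact arithmetic surface when $N$ is a product of an even number of distinct primes. We determine all levels whose new spectrum is the full positive spectrum of some cocompact Fuchsian group with a unitary multiplier system. For each of them we construct a Hecke equivariant correspondence, and we show that group and multiplier are necessarily of congruence type. Differences of compact spectra yield precisely Risager's levels of cocompact type. No arithmeticity is assumed. The classification is unchanged if $o(T^{3/2})$ eigenvalues below $T^2$ are left unmatched, and for groups with integer traces even if $O(T^{3/2})$ are.
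\end{abstract}

\noindent{\small{\bf Key words:} Maa\ss\ newforms, Jacquet--Langlands correspondence, Selberg trace formula, closed geodesics\\
{\bf AMS subject classifications:} 11F72, 11F70, 30F35, 58J53}

\section{Introduction}

The Jacquet--Langlands correspondence \cite{JL} embeds the spectrum of the unit group of a rational quaternion order into the spectra of congruence subgroups of the modular group. Occasionally the image is exactly one newspace. Bolte and Johansson \cite[Thms.\ 5.1, 5.2]{BJ} proved this for a maximal order $\cO$ of discriminant $d$ in an indefinite division algebra. They showed that the positive Laplace spectrum of the norm one group $\cO^1$ is the new spectrum of $\Ga_0(d)$, with equal multiplicities and Hecke traces. Str\"ombergsson \cite{St} then showed that the theta-lift realises this as a bijection.

For a general level $N$ put
\[ P(N)=\{p:\ v_p(N)\text{ is odd, or }p^{v_p(N)}=4\},\qquad P_1(N)=\{p:\ v_p(N)=1\}. \]
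Risager \cite{Ri} found that the counting function of the newforms is of cocompact type, i.e.\ has no secondary terms coming from cusps, if and only if $|P(N)|\ge2$. He suggested that further correspondences might account for this. Blackman and Lemurell \cite{BL} supplied them for almost all of these levels, by matching newforms with a new \emph{subspace} for a non-maximal order. Holomorphic results of a similar kind are due to Martin \cite{Ma} and to Tu and Yang \cite{TY}.

Here we decide for every $N$ whether the new spectrum is the \emph{full} positive spectrum of a cocompact Fuchsian group with a unitary multiplier. Call $d>1$ \emph{admissible for $N$} if it is a product of an even number of distinct primes and
\[ P_1(N)\subset\{p:\ p|d\}\subset P(N). \]
Theorem~\ref{main1} gives a Hecke equivariant correspondence for every admissible $d$. The case $N=d$ is the result of \cite{BJ}. Our principal result is the converse, Theorem~\ref{main2}: any cocompact group and multiplier with the new spectrum of level $N$ are of congruence type and belong to an admissible discriminant. With trivial multiplier, only the examples of \cite{BJ} occur. Theorem~\ref{main3} lists the resulting levels, and shows that the new spectrum is a linear combination of compact spectra exactly under Risager's condition. For instance, level $12$ is a compact spectrum. Level $30$ is not, but it is a difference of two. A prime level is not even a linear combination.

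The converse statements are quantitative. Where they exclude a correspondence, the number $D(T)$ of unmatched eigenvalues below $T^2$ satisfies
\[ D(T)\gg T^{3/2},\qquad\text{and}\qquad D(T)/T^{3/2}\to\infty\quad\text{for groups with integer traces.} \]
The latter class contains the norm one groups of all rational quaternion orders. For comparison, Kelmer \cite{Ke} showed that two compact hyperbolic surfaces with $D(T)=o(T)$ are isospectral. Exact isospectrality of arithmetic surfaces was studied by Reid \cite{Re} and by Katz and McReynolds \cite{KM}.

The construction is an application of \cite{JL} and of Henniart's types \cite{Hen}, so most of the work lies in the converse. As in Selberg's $\Omega$-theorem for quaternion groups \cite[ch.\ II]{H1}, we exploit the fact that many closed geodesics share an integer trace. The trace formula forces a positive proportion of the traces of the unknown group to lie close to integers, and Roth's theorem on progressions then shows that the group is arithmetic. The gain beyond $T^{3/2}$ combines Helson's inequality \cite{Hel} with a method of Michel \cite{Mi} and Fouvry and Michel \cite{FM} for Kloosterman sums.

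Section~\ref{sec2} collects the known results that we use. Section~\ref{sec3} attaches measures on $\widehat\Z$ to levels and to arithmetic groups. Section~\ref{sec4} shows that nearly equal spectra have equal measures, and Section~\ref{sec5} draws the conclusions.

\section{Background and notations}
\label{sec2}

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. The M\"obius and divisor functions are $\mu$ and $\tau$. Fuchsian groups are subgroups of $SL_2(\R)$ containing $-1$, possibly with elliptic elements, and $\Ga(1)=SL_2(\Z)$. For an order $\cO$, the principal congruence subgroup $\cO^1(q)$ is $\cO^1\cap(1+q\cO)$.

A \emph{multiplier} of $\Ga$ is a finite dimensional unitary representation $\rho$ with $\rho(-1)=1$. Its character is $\chi_\rho$. For cocompact $\Ga$ let $W_\la(\Ga,\rho)$ be the space of solutions of $-\Delta f=\la f$ on the upper half-plane with $f(\ga z)=\rho(\ga)f(z)$, and let $m_{\Ga,\rho}(\la)$ be its dimension. If $A_\Ga$ is the covolume, Weyl's law reads
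\begin{equation}\label{weyl}
\sum_{\la\le T^2}m_{\Ga,\rho}(\la)\sim\frac{A_\Ga\dim\rho}{4\pi}\,T^2 .
\end{equation}

Let $V_\la^{new}(N)$ be the $\la$-eigenspace in the newspace of $\Ga_0(N)$, and $m_N(\la)$ its dimension. With $\beta=\mu*\mu$, the function $m_N$ is the sum over $n|N$ of $\beta(N/n)$ times the cuspidal multiplicity for $\Ga_0(n)$, see \cite[\S2]{BJ}. We therefore introduce the virtual character
\[ \chi_N=\sum_{n|N}\beta(N/n)\Ind_{\Ga_0(n)}^{\Ga(1)}1 . \]
It extends to $SL_2(\widehat\Z)$, where it is the product of the functions $\chi_{p^{v_p(N)}}$ on $SL_2(\Z_p)$.

A \emph{combination of compact spectra} is a finite sum $m=\sum_ic_i\,m_{\Ga_i,\rho_i}$ with $c_i\in\R$ and $\Ga_i$ cocompact. All multiplicity functions are compared on $\la>0$ only. We put
\[ D(T)=\sum_{0<\la\le T^2}|m_N(\la)-m(\la)| \]
and say that $m$ \emph{approximates} $m_N$ if one of the following holds:
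\begin{itemize}
\item[(A)] $\liminf_{T\to\infty}D(T)/T^{3/2}=0$;
\item[(B)] all $\Ga_i$ have integer traces, and $\liminf_{T\to\infty}D(T)/T^{3/2}<\infty$.
\end{itemize}

Sums over $\{\ga\}_\Ga$ extend over all hyperbolic conjugacy classes of $\Ga/\{\pm1\}$. We write $t=|\tr\ga|=2\cosh(\ell/2)$, let $\ell_0$ be the length of the underlying primitive geodesic, and use the weight
\[ a(\ga)=\frac{\ell_0}{2\sqrt{t^2-4}} . \]
If $\Ga'\subset\Ga$ has finite index and $\Psi$ is a class function on $\Ga'/\{\pm1\}$, then for every $x>2$
\begin{equation}\label{ind}
\sum_{\{\ga\}_{\Ga'},\ t=x}a(\ga)\Psi(\ga)=\sum_{\{\ga\}_\Ga,\ t=x}a(\ga)\,(\Ind_{\Ga'}^\Ga\Psi)(\ga).
\end{equation}
The prime geodesic theorem with multipliers \cite{H1,H2} gives
\begin{equation}\label{pgt}
\lim_{X\to\infty}\frac1X\sum_{\{\ga\}_\Ga}a(\ga)\chi_\rho(\ga)\,w(t/X)=\dim\rho^\Ga\int_0^\infty w(x)\,dx .
\end{equation}
Here $w$ is Riemann integrable with compact support in $(0,\infty)$, and either $\Ga$ is cocompact, or $\Ga=\Ga(1)$ and $\rho$ has finite image.

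For cocompact $\Ga$ we also need the angular equidistribution of lattice points \cite{Go,Mau}. In the sense of vague convergence on $M_2(\R)\setminus\{0\}$,
\begin{equation}\label{cone}
X^{-2}\sum_{\ga\in\Ga}\de_{\ga/X}\longrightarrow\Lambda ,
\end{equation}
where $\Lambda$ is a positive multiple of the image of $r\,dr\,du\,dv$ under $(r,u,v)\mapsto ruv^\top$, with $r>0$ and $u,v$ on the unit circle. By Hopf's theorem \cite{Ho}, $\Ga$ acts ergodically on ${\mathbb P}^1(\R)\times{\mathbb P}^1(\R)$.

We turn to local representations. By a \emph{generic} representation $\pi$ we mean an infinite dimensional irreducible smooth representation of $GL_2(\Q_p)$ with trivial central character. Let $c(\pi)$ be its conductor exponent, and let $K_j\subset GL_2(\Z_p)$ consist of the matrices that are upper triangular modulo $p^j$. Then \cite{Ca}
\begin{equation}\label{cass}
\dim\pi^{K_j}=\max(0,\,j-c(\pi)+1).
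\end{equation}
Every exponent $n\ge0$ occurs, since $\chi_{p^n}(1)>0$ and hence there are newforms of level $p^n$. A principal series $\pi(\omega,\omega^{-1})$ has exponent $2c(\omega)$, and characters of $\Q_p^\times$ take all exponents, except the exponent $1$ for $p=2$. Thus a principal series of exponent $v_p(N)$ exists if and only if $p\notin P(N)$. For $p\in P(N)$, all generic representations of that exponent are square integrable.

The character of $\pi$ is a locally integrable class function \cite[\S7]{JL}. On the regular elements of $SL_2(\Z_p)$ it has the form $\theta_\pi(\tr k)$, and we put $\theta_\pi(\pm2)=0$. As $\Z_p^\times SL_2(\Z_p)$ is open, every finite dimensional smooth representation $\eta$ of $SL_2(\Z_p)$ satisfies
\begin{equation}\label{char}
\int_{SL_2(\Z_p)}\theta_\pi(\tr k)\chi_\eta(k)\,dk=\dim(\pi\otimes\eta)^{SL_2(\Z_p)} .
\end{equation}
Here and below $dk$ is Haar measure of mass one. For a principal series, $\theta_\pi(x)=0$ unless $x^2-4$ is a non-zero square in $\Q_p$. A square integrable $\pi$ corresponds to a representation $\pi'$ of the multiplicative group of the quaternion division algebra over $\Q_p$. On non-central elements of norm one, the character of $\pi'$ is $-\theta_\pi(\tr k)$ \cite[\S15]{JL}.

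Finally we recall Henniart's theorem \cite{Hen}. For every inertial class $\mathfrak s$ of $GL_2(\Q_p)$ there is an irreducible representation $\eta_{\mathfrak s}$ of $GL_2(\Z_p)$ which occurs exactly once in each infinite dimensional irreducible representation of class $\mathfrak s$, and in no irreducible representation of another class.

\section{Auxiliary results}
\label{sec3}

We call a cocompact Fuchsian group $\Ga$ \emph{rational} if $(\tr\ga)^2\in\Z$ for all $\ga\in\Ga$. The first lemma is a standard part of the theory of arithmetic groups.

\begin{lemma}\label{rat}
If $\Ga$ is rational, there is a maximal order $\cO$ in an indefinite rational quaternion division algebra $\cA\subset M_2(\R)$ such that $\Ga'=\Ga\cap\cA$ is a normal subgroup of finite index in $\Ga$ and a subgroup of finite index in $\cO^1$. On every other coset of $\Ga'$ in $\Ga$, the traces lie in $\sqrt n\,\Z$ for some square free $n>1$. If $\Ga$ has integer traces, then $\Ga'=\Ga$.
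\end{lemma}

\begin{proof}
The invariant trace field is $\Q$. Hence the finite index subgroup generated by the squares spans a quaternion algebra $\cA$ over $\Q$, which $\Ga$ normalises \cite[ch.\ 3]{MR}. The traces of $\Ga'$ are rational with integer squares, and so are integers. Therefore $\Ga'$ spans an order \cite[\S8.3]{MR}, contained in a maximal order $\cO$. The discrete group $\cO^1$ contains the cocompact group $\Ga'$, so the index is finite and $\cA$ is a division algebra.

By the Skolem--Noether theorem each $\ga\in\Ga$ is a real multiple of an element of $\cA$. Taking determinants, $\sqrt n\,\ga\in\cA$ for a unique square free $n\ge1$, which depends only on $\ga\Ga'$. From $\tr\ga\in\sqrt n\,\Q$ and $(\tr\ga)^2\in\Z$ we get $\tr\ga\in\sqrt n\,\Z$. The last assertion follows because every coset spans $M_2(\R)$, and so contains an element of non-zero trace.
\end{proof}

\begin{lemma}\label{nonrat}
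Let $\Ga$ be cocompact and not rational, and let $M,Q\ge1$. There is an $s\in\Ga$ such that each of $\tr s,\tr s^2,\dots,\tr s^M$ is irrational or has denominator at least $Q$.
\end{lemma}

\begin{proof}
An element with transcendental trace will do. Suppose next that some $s_0$ has an algebraic trace which is not integral. Then an eigenvalue $y$ of $s_0$ has $|y|>1$ for some extension of a $p$-adic absolute value. As $|\tr s_0^j|=|y|^j$, a high power of $s_0$ will do.

Now assume that all traces are algebraic integers and that the lemma fails. Then $\tr\ga^L\in\Q$ for all $\ga\in\Ga$, where $L=M!$. Let $\iota$ be a field automorphism of $\C$, and let $H$ be the Zariski closure of $\{(\ga,\iota\ga):\ga\in\Ga\}$ in $PSL_2(\C)^2$. It maps onto both factors. It is a proper subgroup, since $(\tr x^L)^2=(\tr y^L)^2$ for $(x,y)\in H$. By Goursat's lemma $H$ is the graph of an algebraic automorphism of $PSL_2(\C)$, which is inner. So $(\tr\ga)^2$ is fixed by every $\iota$ and lies in $\Z$, contrary to the assumption.
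\end{proof}

We now define the measures on $\widehat\Z$ that carry the relevant information. Let $\tr_*$ denote the image of a measure under the trace. Using $SL_2(\widehat\Z)$, put
\[ \nu_N=\tr_*(\chi_N\,dk). \]
Let $\Ga$ be rational with multiplier $\rho$, and choose $\cO$ as in Lemma~\ref{rat}. Put $\tilde\rho=\Ind_{\Ga'}^{\cO^1}(\rho|_{\Ga'})$, and let $\rho^c$ be the subrepresentation on the vectors fixed by some $\cO^1(q)$. By strong approximation $\rho^c$ extends to $\widehat\cO^1=\prod_p\cO_p^1$, and we put
\[ \nu_{\Ga,\rho}=[\Ga:\Ga']^{-1}\tr_*(\chi_{\rho^c}\,dk). \]
If $\Ga$ is not rational we put $\nu_{\Ga,\rho}=0$. All these measures are invariant under $x\mapsto-x$. For $\al\in\Q$ we write $\hat\nu(\al)=\int e(\al x)\,d\nu(x)$.

Given $N$, fix for each $p$ a generic $\pi_p$ of exponent $v_p(N)$, taking a principal series if $p\notin P(N)$. For a finite set $S$ of primes put $F_S(x)=\prod_{p\in S}\theta_{\pi_p}(x_p)$.

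\begin{lemma}\label{signs}
{\rm(i)} If $N'$ is the largest divisor of $N$ without prime factors in $S$, then $\int F_S\,d\nu_N$ is a positive multiple of $\mu(N')$.

{\rm(ii)} Let $\Ga$ be rational, with an algebra of discriminant $d$. If $S$ contains a prime $p|d$ with $p\notin P(N)$, then $\int F_S\,d\nu_{\Ga,\rho}=0$. If $S$ contains an even number of primes dividing $d$, then $\int F_S\,d\nu_{\Ga,\rho}\ge0$.
\end{lemma}

\begin{proof}
(i) The integral is a product of local integrals. Let $n=v_p(N)$. For $p\notin S$ the factor is $\sum_{j\le n}\beta(p^{n-j})=\mu(p^n)$. For $p\in S$ it is $\sum_{j\le n}\beta(p^{n-j})\dim\pi_p^{K_j\cap SL_2}$, by (\ref{char}) and Frobenius reciprocity.

The group $K_j$ acts on these invariants through characters $\omega\circ\det$, and $\omega^2=1$ because the centre acts trivially. If we extend $\omega$ from $\Z_p^\times$ by $\omega(p)=1$, the $\omega$-eigenspace is $(\pi_p\otimes\omega)^{K_j}$. The non-zero values of $\beta$ on powers of $p$ are $1,-2,1$. So by (\ref{cass}) the factor is the number of such $\omega$ with $c(\pi_p\otimes\omega)=n$, which is at least one.

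(ii) Decompose $\rho^c$ into tensor products of irreducible representations $\eta_p$ of the groups $\cO_p^1$. For $p\notin S$ or $p\nmid d$ the local integral is the dimension of a space of invariants. Now let $p\in S$ divide $d$. If $p\notin P(N)$ the local integral vanishes, because $(\tr k)^2-4$ is never a non-zero square for $k\in\cO_p^1$. If $p\in P(N)$ it equals $-\dim(\pi_p'\otimes\eta_p)^{\cO_p^1}$.
\end{proof}

Let $\Kl(b;q)=\sum_{x\in(\Z/q\Z)^\times}e(b(x+\bar x)/q)$, where $\bar x$ is the inverse of $x$.

\begin{lemma}\label{kloo}
{\rm(i)} For $(b,q)=1$ we have
\[ \hat\nu_1(b/q)=\kappa(q)\,q^{-2}\Kl(b;q),\qquad\kappa(q)=\prod_{p|q}(1-p^{-2})^{-1}\in[1,2]. \]

{\rm(ii)} If $\cO$ is a maximal order, $\psi$ is locally constant on $\widehat\cO^1$ and $\tr_*(\psi\,dk)=0$, then $\psi(1)=0$.
\end{lemma}

\begin{proof}
(i) By the Chinese remainder theorem we may take $q>1$ to be a power of $p$. Sum $e(b(x+v)/q)$ over $\bigl(\begin{smallmatrix}x&y\\z&v\end{smallmatrix}\bigr)\in SL_2(\Z/q\Z)$. If $p|x$, then $y$ is a unit and $v$ is free, so these terms cancel. Otherwise $v=\bar x(1+yz)$, and these terms add up to $q\Kl(b;q)$. It remains to divide by the group order $q^3(1-p^{-2})$.

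(ii) Let $U_p=\{k\in\cO_p^1:\tr k\equiv2\bmod p^3\}$, a set which does not contain $-1$. Consider measures on $\Z_p$ modulo those with locally constant density, and let $e_p$ be the class of $\tr_*(1_{U_p}dk)$. The trace is a submersion away from $\pm1$. Hence, for locally constant $\psi_p$, the class of $\tr_*(1_{U_p}\psi_p\,dk)$ is $\psi_p(1)e_p$. Now $\psi$ is a finite sum of products of such functions over a finite set $S$ of primes. The hypothesis therefore gives $\psi(1)\bigotimes_{p\in S}e_p=0$, and it suffices to show that $e_p\ne0$.

If $p$ divides the discriminant, every neighbourhood of $2$ has positive mass. It also contains a non-empty open set of mass zero, on which $x^2-4$ is a non-zero square. So $e_p\neq0$.

For the other primes, note that the normalised sums $\Kl(b;p^j)$ are the Fourier coefficients of the image of Haar measure on $\Z_p^\times$ under $x\mapsto x+x^{-1}$. This image gives mass at least $p^{-j}$ to $2+p^{2j}\Z_p$, so infinitely many coefficients are non-zero. By (i), $\tr_*(dk)$ has no locally constant density on $\Z_p$. The symmetry $k\mapsto-k$ then shows that $e_p\ne0$.
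\end{proof}

The next lemma is what allows a bounded ratio in condition (B).

\begin{lemma}\label{helson}
Suppose that $\nu=\nu_N-\sum_ic_i\nu_{\Ga_i,\rho_i}$ is not zero, and put $f(\al)=\hat\nu(\al)/\al$. Then there is no finite complex measure $\sigma$ on the compact dual of the multiplicative group $\Q_{>0}$ such that $f(\al)=\int\zeta(\al)\,d\sigma(\zeta)$ for all $\al\in\Q_{>0}$.
\end{lemma}

\begin{proof}
Assume that $\sigma$ exists. For a suitable finite set $S$, the measure $\nu$ is the product of a non-zero measure on $\prod_{p\in S}\Z_p$ with the local factors of $\nu_1$ at the primes outside $S$. Choose $\al_0=n_0/q_0>0$ with $f(\al_0)\ne0$ and $q_0$ composed of primes of $S$.

Fix $K>1$, let $z$ be large, and let $\cQ$ be the set of primes $p\equiv1\bmod q_0$ in $(z,z^K]$. In what follows $n$ and $q$ are coprime and composed of primes of $\cQ$. Modulo $1$ we have $\al_0n/q\equiv\al_0+n_0n\bar q_0/q$, so Lemma~\ref{kloo} gives
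\begin{equation}\label{fval}
f(\al_0n/q)=f(\al_0)\,\kappa(q)\,\frac{\Kl(n_0n\bar q_0;q)}{nq}.
\end{equation}
We have $|\Kl(b;q)|\le\tau(q)\sqrt q$ for $(b,q)=1$ by Weil's bound \cite[ch.\ 11]{IK}, and $\sum_q\tau(q)^2/q\ll K^4$. Hence the numbers (\ref{fval}) are square summable, and those with $n>1$ have square sum $O(K^4/z)$.

The image of $\zeta(\al_0)\,d\sigma(\zeta)$ on the torus with coordinates $\zeta(p)$, $p\in\cQ$, therefore has the density $\sum_{n,q}f(\al_0n/q)\zeta(q/n)$. Its $L^1$-norm is at most the total variation $\|\sigma\|$. Helson's inequality \cite{Hel} states that
\[ \sum_q|y_q|^2/\tau(q)\le\Bigl\|\sum_qy_q\zeta(q)\Bigr\|_{L^1}^2 \]
for square summable $(y_q)$. Applied to the terms with $n=1$, it yields
\begin{equation}\label{bounded}
\limsup_{z\to\infty}\ \sum_q\frac{|\Kl(n_0\bar q_0;q)|^2}{q^2\,\tau(q)}\le\frac{\|\sigma\|^2}{|f(\al_0)|^2}.
\end{equation}

We show that the left-hand side is unbounded in $K$. Take an interval $(y,y^{1.1}]\subset(z,z^K]$. The sum of $1/p$ over its primes from $\cQ$ tends to a positive constant that depends only on $q_0$. Choose three of these primes $p_1,p_2,p_3$ independently, with probabilities proportional to $1/p$. They are distinct with probability $1-o(1)$, and then
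\begin{equation}\label{three}
\Kl(n_0\bar q_0;p_1p_2p_3)=\Kl(n_0\overline{q_0p_2p_3};p_1)\,\Kl(n_0\overline{q_0p_1p_3};p_2)\,\Kl(n_0\overline{q_0p_1p_2};p_3).
\end{equation}

Now $\Kl(b;p)$ is the classical Kloosterman sum $S(1,b^2;p)$. By Katz's theorem \cite{Ka}, the numbers $S(1,x;p)/\sqrt p$ with $x\in{\mathbb F}_p^\times$ approach the Sato--Tate distribution as $p\to\infty$. Since squaring is two-to-one, there is a $c>0$ such that, for large $p$, at most a quarter of all $b\in{\mathbb F}_p^\times$ have $|\Kl(b;p)|<c\sqrt p$.

Let $u_j$ be the probability that $p_2p_3=j$. It vanishes for $j>y^{2.2}$, and $\sum u_j^2\ll y^{-2}$. The large sieve \cite[ch.\ 7]{IK} gives
\[ \sum_{p\le y^{1.1}}p\sum_{x\bmod p}\Bigl|\sum_{j\equiv x\,(p)}u_j-\frac1p\Bigr|^2\ll y^{0.2}. \]
Each value of $p_1$ has probability $O(1/y)$. So on average over $p_1$, the law of $p_2p_3$ modulo $p_1$ is within $O(y^{-0.4})$ of the uniform law in total variation. By symmetry, each factor in (\ref{three}) has modulus below $c\sqrt{p_i}$ with probability at most $\frac14+o(1)$. With probability at least $\frac14-o(1)$, none of them does.

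Thus the moduli $q=p_1p_2p_3$ from one interval contribute to (\ref{bounded}) at least a positive constant depending only on $q_0$. There are $\lfloor\log K/\log1.1\rfloor$ disjoint intervals, and large $K$ gives a contradiction.
\end{proof}

\section{Trace formulae}
\label{sec4}

We first study the hyperbolic terms. The measures of Section~\ref{sec3} describe their distribution in residue classes.

\begin{lemma}\label{periodic}
Let $F$ be an even periodic function on $\Z$, and $w$ as in $(\ref{pgt})$. If $\Ga$ is rational, then
\[ \lim_{X\to\infty}\frac1X\sum_{\{\ga\}_\Ga,\ \ga\in\Ga'}a(\ga)\chi_\rho(\ga)F(t)\,w(t/X)=\int F\,d\nu_{\Ga,\rho}\int_0^\infty w(x)\,dx . \]
The same holds for the sum over all $\{\ga\}_{\Ga(1)}$, with $\chi_N$ and $\nu_N$ in place of $\chi_\rho$ and $\nu_{\Ga,\rho}$.
\end{lemma}

\begin{proof}
By two applications of (\ref{ind}), the sum is $[\Ga:\Ga']^{-1}$ times the corresponding sum for $(\cO^1,\tilde\rho)$. Since $F$ is even, $F(t)=F(\tr\ga)$. This is a linear combination of characters $\chi_\eta$ of a finite group $\cO^1/\{\pm1\}\cO^1(q)$. Now apply (\ref{pgt}) to $\tilde\rho\otimes\eta$, and note that
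\[ \dim(\tilde\rho\otimes\eta)^{\cO^1}=\dim(\rho^c\otimes\eta)^{\cO^1}=\int_{\widehat\cO^1}\chi_{\rho^c}\chi_\eta\,dk . \]
The argument for $\Ga(1)$ is the same.
\end{proof}

For an arbitrary group such limits are not known to exist, and we use a generalised mean instead. Fix a sequence $X_k\to\infty$ and a non-principal ultrafilter on $\N$. For a bounded function $\Psi$ on the hyperbolic classes put
\[ \cM_\Ga(\Psi)=\lim_R\lim_k\frac1{\log R}\sum_{\{\ga\}_\Ga,\ X_k<t\le RX_k}\frac{a(\ga)}t\,\Psi(\ga), \]
where both limits are taken along the ultrafilter. The inner average is the one in (\ref{pgt}) with
\[ w_R(x)=\frac{1_{(1,R]}(x)}{x\log R}. \]
So $\cM_\Ga$ is a positive linear functional with $\cM_\Ga(1)=1$. By (\ref{pgt}) we may also replace $w_R$ by a smooth minorant, at an arbitrarily small cost.

\begin{lemma}\label{thin}
Let $\Ga$ be rational or equal to $\Ga(1)$. If $Z\subset\N$ has upper density at most $\de$, then $\cM_\Ga(1_Z(t))\ll_\Ga\sqrt\de$.
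\end{lemma}

\begin{proof}
Let $b_\Ga(n)$ be the sum of $a(\ga)$ over the classes with $t=n$. Peter \cite{Pe} proved that $b_{\Ga(1)}$ has a finite mean square, see also \cite{Lu}. In particular $\sum_{n\le X}b_{\Ga(1)}(n)^2\ll X$. For rational $\Ga$, Lemma~\ref{rat}, (\ref{ind}) and \cite[Lem.\ 3.4]{BJ} give
\[ b_\Ga(n)\ll b_{\cO^1}(n)=\sum_{j|d}\beta(d/j)\,b_{\Ga_0(j)}(n)\ll b_{\Ga(1)}(n). \]
The claim follows from the Cauchy--Schwarz inequality and partial summation.
\end{proof}

Let $r_3(M)$ be the largest size of a subset of $\{1,\dots,M\}$ without a three-term arithmetic progression. Roth's theorem \cite{Ro} states that $r_3(M)=o(M)$. The following proposition is the means by which we detect arithmeticity.

\begin{prop}\label{roth}
Let $\Ga$ be cocompact and $s\in\Ga$. Let $E=-E\subset\R$ be such that $x+z\ne y\tr s^j$ for all $x,y,z\in E$ and $1\le j\le M$. Then $\cM_\Ga(1_E(t))\le r_3(M)/M$.
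\end{prop}

\begin{proof}
By (\ref{cone}), the measures $X_k^{-2}\sum_{\tr\ga\in E}\de_{\ga/X_k}$ converge along the ultrafilter to $\phi\Lambda$, for a measurable function $0\le\phi\le1$. Almost every matrix is uniquely of the form $x\Pi$, where $x\ne0$ is its trace and $\Pi$ is an idempotent of rank one. We identify $\Pi$ with its image and kernel, a pair of distinct points of ${\mathbb P}^1(\R)$. The substitution $x=r\,u^\top v$ shows that $d\Lambda=|x|\,dx\,d\Omega(\Pi)$, with $\Omega$ in the Lebesgue class.

Both $\Lambda$ and $\phi\Lambda$ are invariant under conjugation by $\Ga$ and under change of sign. By Hopf's theorem, $\phi$ is therefore almost everywhere equal to an even function $\phi(x)$ of the trace alone.

We next express the mean in terms of $\phi$. Choose a non-negative $\psi\in C_c(PSL_2(\R))$ with $\sum_{\ga\in\Ga/\{\pm1\}}\psi(\ga g)=1$ for all $g$. Then
\[ J\bigl(g\diag(1,0)g^{-1}\bigr)=\int_\R\psi\bigl(g\diag(e^{u/2},e^{-u/2})\bigr)\,du \]
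is a continuous function of compact support on the idempotents of rank one. For $\tr\ga>2$ let $\Pi_\ga$ be the eigenprojection belonging to $e^{\ell/2}$. Unfolding shows that the sum of $J(\Pi_\ga)$ over a conjugacy class is $\ell_0$. Hence, for $w\in C_c(0,\infty)$,
\[ \frac1X\sum_{\{\ga\}_\Ga}a(\ga)1_E(t)\,w(t/X)=\frac1{X^2}\sum_{\tr\ga\in E,\ \tr\ga>2}J(\Pi_\ga)\,\frac{X\,w(t/X)}{2\sqrt{t^2-4}} . \]
Since $\ga=t\Pi_\ga+e^{-\ell/2}(1-2\Pi_\ga)$, the matrices $\Pi_\ga$ and $\ga/t$ differ by $O(t^{-2})$ when either is bounded. Extending $J$ to a continuous function of compact support on $M_2(\R)$, we see that the limit for $X=X_k$ is $\frac12\int J\,d\Omega\int\phi w\,dx$. The case $E=\R$ and (\ref{pgt}) show that $\int J\,d\Omega=2$. Consequently
\begin{equation}\label{meanphi}
\cM_\Ga(1_E(t))=\lim_R\frac1{\log R}\int_1^R\phi(x)\,\frac{dx}x .
\end{equation}

The identity $s^j+s^{-j}=\tr s^j$ implies
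\[ \tr(s^{i+j}\ga)+\tr(s^{i-j}\ga)=\tr(s^i\ga)\tr s^j . \]
So for every $\ga\in\Ga$, the indices $1\le i\le M$ with $\tr(s^i\ga)\in E$ contain no three-term progression, and there are at most $r_3(M)$ of them. Sum this inequality over $\ga$ against a non-negative test function of $\ga/X_k$, and pass to the limit. As $\Lambda$ is invariant under left multiplication by $s$, we obtain
\[ \sum_{i=1}^M\phi\bigl(x\tr(s^i\Pi)\bigr)\le r_3(M) \]
for almost all $(x,\Pi)$. Fix a $\Pi$ for which this holds for almost all $x$ and for which no $\tr(s^i\Pi)$ vanishes. Replacing $x$ by a fixed non-zero multiple does not change the right-hand side of (\ref{meanphi}). Averaging over $x$ thus gives $M\cM_\Ga(1_E(t))\le r_3(M)$.
\end{proof}

We now bring in the spectra. Given $N$ and a combination $m=\sum c_im_{\Ga_i,\rho_i}$, put
\[ \Sigma[\Phi(t)]=\sum_{\{\ga\}_{\Ga(1)}}a(\ga)\chi_N(\ga)\Phi(t)-\sum_ic_i\sum_{\{\ga\}_{\Ga_i}}a(\ga)\chi_{\rho_i}(\ga)\Phi(t). \]

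\begin{prop}\label{stf}
Fix $w\in C_c^\infty(0,\infty)$ and a sign. There are a constant $C$ and complex measures $\sigma_T$ on $\R$ of total variation $O(D(CT)/T^{3/2})$ such that, for every fixed $\al>0$,
\[ \frac1T\,\Sigma\bigl[w(\al t/T)\,e(\pm\al t)\bigr]=\int_\R\al^{-2ir}\,d\sigma_T(r)+o(1)\qquad(T\to\infty). \]
\end{prop}

\begin{proof}
Put $G(u)=w(e^{u/2}/T)\,e(\pm e^{u/2})$ and $H(r)=\int G(u)e^{iru}du$. The amplitude $w(e^{u/2}/T)$ is supported in an interval of bounded length, and each of its derivatives is bounded. On that interval each derivative of $e^{u/2}$ has exact order $T$. Van der Corput's second derivative test gives
\[ H(r)\ll T^{-1/2}\quad(r\in\R),\qquad H(r)\ll T^{1/2}\quad(r\in i[-\tfrac12,\tfrac12]). \]
For a suitable $C$, integration by parts gives $H(r)\ll r^{-4}$ for real $|r|\ge CT/2$.

We apply the Selberg trace formula \cite{H1,H2} for each $(\Ga_i,\rho_i)$ and each $\Ga_0(n)$, $n|N$, to the pair
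\[ g(u)=G(u+2\log\al)+G(-u+2\log\al),\qquad h(r)=\al^{-2ir}H(r)+\al^{2ir}H(-r). \]
The identity term is a multiple of $\int g'(u)/\sinh(u/2)\,du$, which is $O(1)$. The elliptic, parabolic and Eisenstein terms are bounded by a constant times
\[ |g(0)|+|h(0)|+\int|h(r)|(1+|r|)^{1/4}dr\ll T^{3/4}. \]
Here we use that the scattering determinant of $\Ga_0(n)$ is a quotient of completed Dirichlet $L$-functions \cite{Hu}, so that its logarithmic derivative at $\frac12+ir$ grows at most like a power of $\log|r|$.

The hyperbolic term is $2\sum a(\ga)\chi_\rho(\ga)g(\ell)$, and $e^{\ell/2}=t+O(1/t)$. Combining the formulae with the coefficients $\beta(N/n)$ and $-c_i$, and using (\ref{ind}) and (\ref{pgt}), we find
\[ 2\,\Sigma\bigl[w(\al t/T)\,e(\pm\al t)\bigr]=\sum_{1/4\le\la\le(CT)^2}\bigl(m_N(\la)-m(\la)\bigr)\,h\Bigl(\sqrt{\la-\tfrac14}\Bigr)+O(T^{3/4}). \]
The error includes the finitely many eigenvalues below $\frac14$ and, by Weyl's law, those above $(CT)^2$. Now take for $\sigma_T$ the sum of the masses $(m_N(\la)-m(\la))H(r)/2T$ at the points $r=\pm\sqrt{\la-1/4}$.
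\end{proof}

\begin{theorem}\label{measures}
If $\sum_ic_im_{\Ga_i,\rho_i}$ approximates $m_N$, then $\nu_N=\sum_ic_i\nu_{\Ga_i,\rho_i}$.
\end{theorem}

\begin{proof}
Let $\nu=\nu_N-\sum c_i\nu_{\Ga_i,\rho_i}$.

Assume (B), and choose $w$ with $\int w\,dx=1$. By Lemmas~\ref{rat} and \ref{periodic},
\[ T^{-1}\Sigma[w(\al t/T)\cos(2\pi\al t)]\longrightarrow\hat\nu(\al)/\al\qquad(\al\in\Q_{>0}). \]
Average the measures of Proposition~\ref{stf} over the two signs. Along a sequence of $T$ their total variation is bounded. Map them to the dual of $\Q_{>0}$ by sending $r$ to the character $\al\mapsto\al^{-2ir}$, and take a weak limit. This limit represents $\hat\nu(\al)/\al$, so $\nu=0$ by Lemma~\ref{helson}.

Now assume (A). Choose $T_k\to\infty$ and $\ve_k\to0$ with $\ve_k\ge1/T_k$ and $D(T_k)\le\ve_kT_k^{3/2}$. Define the means using $X_k=\ve_k^{1/3}T_k$. Then $D(CX_k)=o(X_k^{3/2})$ for every $C$. For bounded $\Phi$ on $\R$ put
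\[ \cL(\Phi)=\cM_{\Ga(1)}(\chi_N\Phi(t))-\sum_ic_i\,\cM_{\Ga_i}(\chi_{\rho_i}\Phi(t)). \]
Proposition~\ref{stf} with $T=\al X_k$ shows that $\cL$ annihilates $e(\pm\al x)$ for every $\al>0$. As $\cL$ is bounded in the supremum norm, every uniformly almost periodic $\Phi$ satisfies
\begin{equation}\label{bohr}
\cL(\Phi)=\cL(1)\lim_{Y\to\infty}\frac1Y\int_0^Y\Phi(x)\,dx .
\end{equation}

Let $F$ be an even periodic function on $\Z$ with $|F|\le1$, and let $0<\de<\frac1{10}$. The implied constants below do not depend on $\de$. Choose $M$ with $r_3(M)\le\de M$. For each non-rational $\Ga_i$, choose $s_i$ by Lemma~\ref{nonrat} with $Q=M/\de$. Let $\cB$ be the finite set consisting of all $\tr s_i^j$ with $1\le j\le M$, together with the numbers $\sqrt n$ that Lemma~\ref{rat} attaches to the non-trivial cosets in the rational groups. Put $\ve=\de/(1+|\cB|)$.

Choose a continuous function $\psi:\R/\Z\to[0,1]$ which is $0$ for $\|x\|\le2\ve$ and $1$ for $\|x\|\ge3\ve$, and define
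\[ \Phi(x)=\Bigl(\sum_{n\in\Z}F(n)\max\bigl(0,1-|x-n|/\ve\bigr)\Bigr)\prod_{\xi\in\cB}\psi(\xi x). \]
This is a product of continuous periodic functions, and $|\Phi|\le1_E$ for
\[ E=\{x:\ \|x\|\le\ve,\ \|\xi x\|>2\ve\text{ for all }\xi\in\cB\}. \]
So (\ref{bohr}) gives $\cL(\Phi)=O(\de)$.

We now evaluate $\cL(\Phi)$ term by term. If $x,y,z\in E$ and $\xi\in\cB$, then $\|x+z\|\le2\ve<\|\xi y\|$. By Proposition~\ref{roth}, each non-rational group contributes $O(\de)$. In a rational group, the classes outside $\Ga_i'$ contribute nothing, because $t\in\sqrt n\,\Z$ implies $\psi(\sqrt n\,t)=0$.

All remaining classes have integer trace. On the integers, $\Phi(n)=F(n)$ unless $\|\xi n\|<3\ve$ for some $\xi\in\cB$. For irrational $\xi$ this condition has density $6\ve$, and for rational $\xi\in\cB$ it has density at most $6\ve+\de/M$. There are $O(M)$ elements in $\cB$, so the exceptional integers have upper density $O(\de)$. Lemmas~\ref{thin} and \ref{periodic} now give
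\[ \cL(\Phi)=\int F\,d\nu+O(\sqrt\de). \]
Letting $\de\to0$, we get $\int F\,d\nu=0$. Since $\nu$ is invariant under $x\mapsto-x$, it follows that $\nu=0$.
\end{proof}

\section{Main theorems}
\label{sec5}

\begin{theorem}\label{main1}
Let $d$ be admissible for $N$, and let $\cO$ be a maximal order of discriminant $d$. There is a multiplier $\rho_N$ of $\cO^1$, trivial on a principal congruence subgroup, such that
\[ W_\la(\cO^1,\rho_N)\cong V_\la^{new}(N)\qquad\text{for all }\la>0, \]
compatibly with the Hecke operators $T_p$ for $p\nmid N$. For $N=d$ it is the trivial character.
\end{theorem}

\begin{proof}
For $p\nmid d$ we identify $\cO_p$ with $M_2(\Z_p)$ and write $\pi'=\pi$. We first find smooth finite dimensional representations $\rho_p$ of $\cO_p^\times/\Z_p^\times$ such that
\begin{equation}\label{types}
\dim(\pi'\otimes\rho_p)^{\cO_p^\times}=\begin{cases}1&\text{if }c(\pi)=v_p(N),\\0&\text{otherwise},\end{cases}
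\end{equation}
for all generic $\pi$, assumed square integrable if $p|d$. Put $n=v_p(N)$. Representations of exponent $n$ have vectors fixed by one and the same compact open subgroup, so they lie in finitely many inertial classes.

If $n=0$, take $\rho_p=1$. If $p\nmid d$ and $n>0$, then $n\ge2$ by admissibility. On the generic members of an inertial class the exponent is constant, except for the unramified class, where it takes the values $0$ and $1$. So we may take for $\rho_p$ the dual of $\bigoplus\eta_{\mathfrak s}$, summed over the classes that contain a generic representation of exponent $n$.

Let $p|d$. Then $\cO_p^\times/\Z_p^\times$ has index two in the compact group $\cA_p^\times/\Q_p^\times$. The finitely many $\pi'$ with $c(\pi)=n$ are permuted by twisting with the unramified quadratic character. For each orbit choose one irreducible constituent of the restriction to $\cO_p^\times$. By Clifford theory it occurs once in each member of the orbit, and in no other irreducible representation of $\cA_p^\times/\Q_p^\times$. Let $\rho_p$ be the dual of the sum of these constituents. For $n=1$ the $\pi'$ are unramified characters, and $\rho_p=1$.

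Let $\rho_N=\bigotimes_p\rho_p$, a unitary representation of $\widehat\cO^\times$ which we restrict to $\cO^1$. Strong approximation gives
\[ \cA_{\mathbb A}^\times=\cA^\times\cdot\bigl(GL_2^+(\R)\times\widehat\cO^\times\bigr), \]
and the two factors intersect in $\cO^1$. Hence $f\in W_\la(\cO^1,\rho_N)$ corresponds to the automorphic form
\[ \de gk\longmapsto\rho_N(k)^{-1}f(gi),\qquad\de\in\cA^\times,\ g\in GL_2^+(\R),\ k\in\widehat\cO^\times . \]
This form is invariant under the centre, because ${\mathbb A}^\times=\Q^\times\R_{>0}\widehat\Z^\times$. For $p\nmid N$, the operator $T_p$ acts on it by the usual double coset at $p$.

One dimensional automorphic representations contribute only to $\la=0$. By the Jacquet--Langlands correspondence \cite{JL,Ge}, the others occur with multiplicity one and correspond bijectively to the cuspidal representations $\pi$ of $PGL_2({\mathbb A})$ that are square integrable at all $p|d$. Therefore
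\[ W_\la(\cO^1,\rho_N)\cong\bigoplus_\pi\pi_\infty^{SO(2)}\otimes\bigotimes_p(\pi_p'\otimes\rho_p)^{\cO_p^\times}, \]
summed over those $\pi$ of Laplace eigenvalue $\la$ that have an $SO(2)$-fixed vector. By (\ref{types}), each $\pi$ of conductor $N$ contributes one dimension, and the others contribute nothing. For conductor $N$, square integrability at $p|d$ is automatic since $p\in P(N)$. So we obtain exactly the representations generated by the newforms in $V_\la^{new}(N)$, with the same local components at all $p\nmid N$.
\end{proof}

For example, if $N=4p$ with $p$ an odd prime, then $d=2p$ and $\rho_N$ is a cubic character, coming from the residue field ${\mathbb F}_4$ of $\cO_2$. A holomorphic correspondence of this shape appears in \cite{TY}.

\begin{theorem}\label{main2}
Let $\Ga$ be any cocompact Fuchsian group and $\rho$ any multiplier, and suppose that $m_{\Ga,\rho}$ approximates $m_N$. Then there are a maximal order $\cO\subset M_2(\R)$, whose discriminant $d$ is admissible for $N$, and an integer $q\geq1$ such that $\cO^1(q)\subset\Ga$ and $\rho$ is trivial on $\cO^1(q)$. If $\rho$ is the trivial character, then $N=d$ and $\Ga=\cO^1$.
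\end{theorem}

\begin{proof}
By Theorem~\ref{measures} we have $\nu_{\Ga,\rho}=\nu_N$. We apply Lemma~\ref{signs} three times.
\begin{itemize}
\item Let $S$ consist of the primes dividing $N$. Then $\int F_S\,d\nu_N>0$, so $\nu_{\Ga,\rho}\ne0$ and $\Ga$ is rational. Let $\cO$ be the order of Lemma~\ref{rat} and $d$ its discriminant.
\item Let $S$ consist of the primes dividing $dN$. The integral is again positive, so every $p|d$ lies in $P(N)$.
\item Suppose that some $p\in P_1(N)$ does not divide $d$, and let $S$ consist of the primes dividing $N/p$. This set contains all prime factors of $d$. Hence $\int F_S\,d\nu_N<0\le\int F_S\,d\nu_{\Ga,\rho}$, which is impossible.
\end{itemize}
Thus $d$ is admissible.

Theorems~\ref{main1} and \ref{measures} now give $\nu_{\Ga,\rho}=\nu_{\cO^1,\rho_N}$. Lemma~\ref{kloo}(ii), applied to $[\Ga:\Ga']^{-1}\chi_{\rho^c}-\chi_{\rho_N}$, yields $\dim\rho^c=[\Ga:\Ga']\dim\rho_N$. On the other hand $\liminf D(T)/T^2=0$, so (\ref{weyl}) gives
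\begin{equation}\label{areas}
A_\Ga\dim\rho=A_{\cO^1}\dim\rho_N .
\end{equation}
Since $[\cO^1:\Ga']A_{\cO^1}=[\Ga:\Ga']A_\Ga$, we conclude that
\[ \dim\tilde\rho=[\cO^1:\Ga']\dim\rho=[\Ga:\Ga']\dim\rho_N=\dim\rho^c . \]
So $\tilde\rho$ is trivial on some $\cO^1(q)$. The kernel of this induced representation lies in $\Ga'\cap\ker\rho$, which proves the first assertion.

If $\rho$ is the trivial character, comparing total masses gives $[\Ga:\Ga']^{-1}=\mu(N)$. Hence $\Ga=\Ga'\subset\cO^1$ and $N$ is square free. Admissibility forces $N=d$, so $\rho_N=1$, and (\ref{areas}) gives $\Ga=\cO^1$.
\end{proof}

\begin{theorem}\label{main3}
{\rm(a)} The following are equivalent:
\begin{itemize}
\item[\rm(i)] $|P(N)|\ge2$, and $|P_1(N)|$ is even or $P_1(N)\ne P(N)$;
\item[\rm(ii)] $m_N=m_{\Ga,\rho}$ for some cocompact $\Ga$ and some multiplier $\rho$;
\item[\rm(iii)] a combination of compact spectra with non-negative coefficients approximates $m_N$.
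\end{itemize}
{\rm(b)} The following are equivalent:
\begin{itemize}
\item[\rm(i)] $|P(N)|\ge2$;
\item[\rm(ii)] $m_N=m_{\Ga,\rho^+}-m_{\Ga,\rho^-}$ for some cocompact $\Ga$ and multipliers $\rho^\pm$, where $\rho^-=0$ is allowed;
\item[\rm(iii)] a combination of compact spectra with real coefficients approximates $m_N$.
\end{itemize}
\end{theorem}

\begin{proof}
In both parts (ii) implies (iii). Condition (a)(i) says precisely that an admissible $d$ exists, so it implies (a)(ii) by Theorem~\ref{main1}.

To deduce (b)(ii) from (b)(i), it remains to treat the case where $P(N)=P_1(N)$ has odd size at least $3$. Choose $p\in P(N)$, and let $d$ be the product of the other members. Then $d$ is admissible for $N/p$, and we put $\rho^-=\rho_{N/p}$. Define $\rho^+$ in the same way, but take as factor at $p$ the dual of $\eta_{\mathfrak s}$ for the unramified class $\mathfrak s$. This factor detects, once each, the generic representations of exponent $0$ or $1$. The proof of Theorem~\ref{main1} gives
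\[ m_{\cO^1,\rho^+}=m_N+m_{N/p},\qquad m_{\cO^1,\rho^-}=m_{N/p}. \]

Now assume (b)(iii), so that $\nu_N=\sum c_i\nu_{\Ga_i,\rho_i}$ by Theorem~\ref{measures}. Let $S$ consist of the primes dividing $N$ or the discriminant belonging to some rational $\Ga_i$. If $|P(N)|\le1$, each of these discriminants has a prime factor outside $P(N)$. By Lemma~\ref{signs}, $F_S$ then has integral zero against every $\nu_{\Ga_i,\rho_i}$, but positive integral against $\nu_N$. Hence $|P(N)|\ge2$.

Finally assume (a)(iii). We already know that $|P(N)|\ge2$. Suppose that $P(N)=P_1(N)$ has odd size, and let $S$ consist of the primes dividing $N$ that are not in $P(N)$. Then $\int F_S\,d\nu_N<0$. For each rational $\Ga_i$, the integral $\int F_S\,d\nu_{\Ga_i,\rho_i}$ vanishes if $S$ contains a prime factor of its discriminant, and is non-negative otherwise. This contradicts $c_i\ge0$.
\end{proof}

The classification of the levels is thus complete, but the bounds for $D(T)$ are probably not sharp. Where the theorems exclude a correspondence, one expects a positive proportion of the eigenvalues to remain unmatched, that is, $D(T)\gg T^2$. We have not proved this.

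\begin{thebibliography}{99}
\small

\bibitem{BL} {\sc T.~R.~Blackman and S.~Lemurell}, {\em Spectral correspondences for Maass waveforms on quaternion groups}, J. Number Theory, 158 (2016), pp.~1--22.

\bibitem{BJ} {\sc J.~Bolte and S.~Johansson}, {\em A spectral correspondence for Maa\ss\ waveforms}, Geom. Funct. Anal., 9 (1999), pp.~1128--1155; numbering as in arXiv:math/9805018.

\bibitem{Ca} {\sc W.~Casselman}, {\em On some results of Atkin and Lehner}, Math. Ann., 201 (1973), pp.~301--314.

\bibitem{FM} {\sc \'E.~Fouvry and P.~Michel}, {\em Sommes de modules de sommes d'exponentielles}, Pacific J. Math., 209 (2003), pp.~261--288.

\bibitem{Ge} {\sc S.~Gelbart}, {\em Automorphic Forms on Adele Groups}, Ann. of Math. Studies 83, Princeton, 1975.

\bibitem{Go} {\sc A.~Good}, {\em Local Analysis of Selberg's Trace Formula}, Lecture Notes in Math. 1040, Springer, 1983.

\bibitem{H1} {\sc D.~A.~Hejhal}, {\em The Selberg Trace Formula for $PSL(2,\R)$, vol.~1}, Lecture Notes in Math. 548, Springer, 1976.

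\bibitem{H2} {\sc D.~A.~Hejhal}, {\em The Selberg Trace Formula for $PSL(2,\R)$, vol.~2}, Lecture Notes in Math. 1001, Springer, 1983.

\bibitem{Hel} {\sc H.~Helson}, {\em Hankel forms and sums of random variables}, Studia Math., 176 (2006), pp.~85--92.

\bibitem{Hen} {\sc G.~Henniart}, {\em Sur l'unicit\'e des types pour $GL_2$}, appendix to C.~Breuil and A.~M\'ezard, Duke Math. J., 115 (2002), pp.~205--310.

\bibitem{Ho} {\sc E.~Hopf}, {\em Fuchsian groups and ergodic theory}, Trans. Amer. Math. Soc., 39 (1936), pp.~299--314.

\bibitem{Hu} {\sc M.~N.~Huxley}, {\em Scattering matrices for congruence subgroups}, in Modular Forms (Durham, 1983), Horwood, 1984, pp.~141--156.

\bibitem{IK} {\sc H.~Iwaniec and E.~Kowalski}, {\em Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{JL} {\sc H.~Jacquet and R.~Langlands}, {\em Automorphic Forms on $GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

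\bibitem{KM} {\sc J.~Katz and D.~B.~McReynolds}, {\em Isospectral congruence manifolds, spectral rigidity, and a converse to Vign\'eras}, arXiv:2610.39874.

\bibitem{Ka} {\sc N.~M.~Katz}, {\em Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Ann. of Math. Studies 116, Princeton, 1988.

\bibitem{Ke} {\sc D.~Kelmer}, {\em A refinement of strong multiplicity one for spectra of hyperbolic manifolds}, Trans. Amer. Math. Soc., 366 (2014), pp.~5925--5961.

\bibitem{Lu} {\sc V.~Lukianov}, {\em A mean value theorem for closed geodesics on congruence surfaces}, arXiv:math/0502254.

\bibitem{MR} {\sc C.~Maclachlan and A.~W.~Reid}, {\em The Arithmetic of Hyperbolic 3-Manifolds}, Springer, 2003.

\bibitem{Ma} {\sc K.~Martin}, {\em The basis problem revisited}, Trans. Amer. Math. Soc., 373 (2020), pp.~4523--4559.

\bibitem{Mau} {\sc F.~Maucourant}, {\em Homogeneous asymptotic limits of Haar measures of semisimple linear groups and their lattices}, Duke Math. J., 136 (2007), pp.~357--399.

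\bibitem{Mi} {\sc P.~Michel}, {\em Autour de la conjecture de Sato--Tate pour les sommes de Kloosterman I}, Invent. Math., 121 (1995), pp.~61--78.

\bibitem{Pe} {\sc M.~Peter}, {\em The correlation between multiplicities of closed geodesics on the modular surface}, Comm. Math. Phys., 225 (2002), pp.~171--189.

\bibitem{Re} {\sc A.~W.~Reid}, {\em Isospectrality and commensurability of arithmetic hyperbolic 2- and 3-manifolds}, Duke Math. J., 65 (1992), pp.~215--228.

\bibitem{Ri} {\sc M.~S.~Risager}, {\em Asymptotic densities of Maass newforms}, J. Number Theory, 109 (2004), pp.~96--119; see also arXiv:math/0201029.

\bibitem{Ro} {\sc K.~F.~Roth}, {\em On certain sets of integers}, J. London Math. Soc., 28 (1953), pp.~104--109.

\bibitem{St} {\sc A.~Str\"ombergsson}, {\em Some remarks on a spectral correspondence for Maass waveforms}, Internat. Math. Res. Notices (2001), pp.~505--517.

\bibitem{TY} {\sc F.-T.~Tu and Y.~Yang}, {\em Jacquet--Langlands correspondence for non-Eichler orders}, arXiv:2509.02985.

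\end{thebibliography}
\end{document}
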